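# Stern Polynomials, Möbius Trees and the Parabolic Shape of Their Zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic extent of the set of complex zeros of the Stern polynomials. Along this set the upper limit of $\operatorname{Re}\sqrt z$ at infinity is $4/\pi$, and the upper and lower limits of $\operatorname{Re}(1/\log z)$ at $z=1$ are $\pm1/\pi$. The closure of the set has interior points, and its area in a large disc of radius $R$ is of order $R^{3/2}$. We further show that all zeros lie inside a parabola $\operatorname{Re}z<1-\varepsilon(\operatorname{Im}z)^2$, which is stronger than the half-plane conjecture of Dilcher, Kidwai and Tomkins. The proofs use a family of binary trees generated by two Möbius transformations, which has the same scaling limit at $z=1$ and at $z=\infty$.

**Key words:** Stern polynomials, zeros, trees, continued fractions, Möbius semigroups

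**Contents**

1. Introduction
2. A one-parameter family of trees
3. The scaling limit at one and at infinity
4. The line $\operatorname{Re}z=1$
5. Global consequences

## 1 Introduction

The polynomials defined by
$$B_0=0,\quad B_1=1,\qquad B_{2n}(z)=zB_n(z),\qquad B_{2n+1}(z)=B_n(z)+B_{n+1}(z)$$
were introduced by Klavžar, Milutinović and Petr [KMP] and are called the *Stern polynomials*. They interpolate between Stern's diatomic sequence $B_n(1)$ and the integers $B_n(2)=n$.

Their arithmetic is tied to the set
$$\mathcal Z:=\{z\in\mathbb C\setminus\{0\}: B_n(z)=0\text{ for some }n\ge1\}.$$
Dilcher, Kidwai and Tomkins [DKT] conjectured that $\mathcal Z$ lies in the half-plane $\operatorname{Re}z<1$. Altizio [Al] proved that $\mathcal Z$ avoids the disc $|z-2|\le1$, and deduced that $B_p$ is irreducible for prime $p$.

The pictures in [Al] show that $\mathcal Z$ is far from filling a half-plane, and the description of its geometry is left open there. Here we find its asymptotic shape at infinity and at $z=1$:
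$$\limsup_{\mathcal Z\ni z\to\infty}\operatorname{Re}\sqrt z=\frac4\pi,\qquad \limsup_{\mathcal Z\ni z\to1}\ \pm\operatorname{Re}\frac1{\log z}=\frac1\pi .$$
Thus the extreme zeros follow a parabola around the negative axis, and near $1$ they follow two curves tangent to the unit circle. We also show that $\overline{\mathcal Z}$ occupies a positive proportion of both regions, and that a single parabola with vertex $1$ contains all of $\mathcal Z$.

*Section 2* recalls what is known and arranges the quotients of Stern polynomials on a binary tree.

In *Section 3* we group the edges of the tree into blocks. As $z\to1$ or $z\to\infty$, the blocks converge to the steps of a continued fraction with complex partial quotients. This gives the constants above (Theorem 3.4) and the area of $\overline{\mathcal Z}$ (Theorem 3.6).

*Section 4* constructs invariant regions for the tree when $z\ne1$ lies on the line $\operatorname{Re}z=1$.

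In *Section 5* we combine the two analyses to obtain the global parabola (Theorem 5.1). The half-plane conjecture is a consequence, as is a bound on the degrees of factors (Corollary 5.3).

## 2 A one-parameter family of trees

### 2.1 Previous results

Since $B_{2^a-1}=1+z+\dots+z^{a-1}$, every root of unity other than $1$ belongs to $\mathcal Z$. So $1\in\overline{\mathcal Z}$, although $1\notin\mathcal Z$. In [DKT] the half-plane conjecture is proved for several families of indices of the form $2^a\pm k$. For general indices the following is known.

**Proposition 2.1** ([Ga], [Al]). *The discs $|z|\le\frac14$ and $|z-2|\le1$ contain no point of $\mathcal Z$.*

The first disc comes from an argument of Gawron, extended to complex $z$ in [Al]. The second is obtained in [Al] by applying the parabola theorem for continued fractions [LW] to an expansion of Reznick and Schinzel. Our proofs do not depend on this proposition.

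### 2.2 The tree of quotients

For $z\ne0$ we write $s:=1/z$ and consider the Möbius transformations
$$F(w):=1+sw,\qquad G(w):=1+\frac zw .$$
They satisfy
$$\frac1{F(w)}+\frac1{G(w)}=1.\tag{2.1}$$

Let $\mathcal T(z)$ be the binary tree with root $1$ in which the children of a vertex $w\in\hat{\mathbb C}$ are $F(w)$ and $G(w)$. A *word* is a finite composition of $F$ and $G$, so the vertices are the values of the words at $1$.

By (2.1), the two branches differ by the reflection $u\mapsto1-u$ in the coordinate $u=1/w$. Trees of polynomial quotients generated by two Möbius branches with this symmetry are used by Degli Esposti, Isola and Knauf [DIK] for their generalized Farey fractions. We need the symmetry in Section 4.

**Lemma 2.2.** *For $z\neq0$ the following are equivalent: $z\in\mathcal Z$; some vertex of $\mathcal T(z)$ is $0$; some vertex of $\mathcal T(z)$ is $\infty$.*

**Proof.** By induction, $B_n(z)$ and $B_{n+1}(z)$ never vanish together. So the quotients
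$$w_n^-:=B_{2n+1}/B_n,\qquad w_n^+:=B_{2n+1}/B_{n+1}\qquad(n\ge1)$$
are well defined in $\hat{\mathbb C}$. The recursion gives $w_1^-=G(1)$, $w_1^+=F(1)$ and
$$w_{2n}^-=F(w_n^-),\quad w_{2n}^+=G(w_n^-),\quad w_{2n+1}^-=G(w_n^+),\quad w_{2n+1}^+=F(w_n^+).$$
Hence these quotients are exactly the vertices other than the root. The claim follows because $B_{2^km}=z^kB_m$. $\Box$

## 3 The scaling limit at one and at infinity

In this section we use the coordinate $\xi=w-1$. For a word $W$ we set $\widehat W(\xi):=W(1+\xi)-1$. By Lemma 2.2,
$$z\in\mathcal Z\iff \widehat W(0)=\infty\text{ for some word }W.\tag{3.1}$$

The mechanism below is familiar from Kleinian groups, where the powers of an almost parabolic transformation can converge to a lattice of translations [Jø]. See [It] for its effect on parameter spaces.

### 3.1 The limiting continued fractions

Put
$$R_\tau(\xi):=\frac1{\tau+\xi},\qquad \Omega_\eta:=\{1,2,3,\dots\}\cup\{\tau\in\mathbb C:|\operatorname{Im}\tau|\ge\eta\}.$$

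**Lemma 3.1.** *For every $\eta>2$ there is a compact set $K\subset\mathbb C$ such that $0\in\operatorname{int}K$ and $R_\tau(K)\subset\operatorname{int}K$ for all $\tau\in\Omega_\eta$.*

**Proof.** Choose $b$ with $\frac1{2(\eta-1)}<b<\frac12$ and let
$$K:=\{\xi:\operatorname{Re}\xi\ge-b,\ |\operatorname{Im}\xi|\le1,\ |\xi|\le2\}.$$
Let $\xi\in K$. If $\tau\geq1$, then $\operatorname{Re}(\tau+\xi)\ge1-b$, so $R_\tau(\xi)$ lies in the closed disc with diameter $[0,1/(1-b)]$.

If $|\operatorname{Im}\tau|\ge\eta$, then $|\operatorname{Im}(\tau+\xi)|\ge\eta-1$, so $R_\tau(\xi)$ lies in one of the closed discs with diameters $[0,\pm i/(\eta-1)]$. All three discs are contained in $\operatorname{int}K$. $\Box$

### 3.2 Blocks

Near $z=1$ we use the blocks $P_a:=\widehat{GF^{a-1}}$, $a\ge1$. With $x_a:=s+\dots+s^a$ we have
$$P_a(\xi)=\frac1{x_a+s^a\xi},\qquad s^a=1-(z-1)x_a.\tag{3.2}$$

Near $z=\infty$ we use the blocks $\widehat F(\xi)=s(1+\xi)$ and
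$$Q_n(\xi):=\widehat{FG^{n+1}}(\xi)=s+\frac1{G^n(1+\xi)},\qquad n\ge0.\tag{3.3}$$
To iterate $G$, choose $\omega$ with $\omega^2=z+\frac14$, and let $\beta$ be the small solution of $\tanh\beta=1/(2\omega)$. The addition formula for $\tanh$ gives
$$G^n\big(\tfrac12+\omega\tanh v\big)=\tfrac12+\omega\tanh\big(v+n\beta+\tfrac{i\pi n}2\big).\tag{3.4}$$

We define the *height* of $z$ by
$$H(z):=2\pi\Big|\operatorname{Re}\frac1{\log z}\Big|\ \text{ near }1,\qquad H(z):=\frac\pi4\Big|\operatorname{Re}\frac1\beta\Big|\ \text{ near }\infty.$$
We always take $\operatorname{Re}\sqrt z\ge0$. Since $1/\beta=2\omega+O(1/\omega)$,
$$H(z)=\frac\pi2\operatorname{Re}\sqrt z+o(1)\qquad(z\to\infty).\tag{3.5}$$

**Proposition 3.2.** *Let $\eta>2$. If $z$ is sufficiently close to $1$ or to $\infty$ and $H(z)\ge\eta$, then $z\notin\mathcal Z$.*

**Proof.** Take $K$ from Lemma 3.1. It suffices to show that all blocks map $K$ into $K$. Indeed, for any word $W$, the map $\widehat{GW}$ is a product of blocks of the first kind, and $\widehat{FGW}$ is a product of blocks of the second kind. If either is finite at $0$, then $W(1)\ne0$.

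Suppose instead that there are parameters $z_j$ of height at least $\eta$, tending to $1$ or to $\infty$, and points $\xi_j\in K$ which some block sends outside $K$. We pass to subsequences freely and drop the index $j$. We may assume $\xi\to\xi_*\in K$. We show that the images converge to $0$ or to $R_\tau(\xi_*)$ with $\tau\in\Omega_\eta$. These limits lie in $\operatorname{int}K$, which is a contradiction.

*The case $z\to1$.* By (3.2),
$$1/P_a(\xi)=\xi+x_a\big(1-(z-1)\xi\big).$$
If $x_a\to\infty$, then $P_a(\xi)\to0$. Otherwise we may assume $x_a\to\tau\in\mathbb C$, and then $P_a(\xi)\to R_\tau(\xi_*)$. Taking logarithms in (3.2), we find integers $m$ such that
$$a-\frac{2\pi im}{\log z}=-\frac{\log(1-(z-1)x_a)}{\log z}\longrightarrow\tau .$$
If $m=0$ infinitely often, then $\tau$ is a positive integer. If not, then $|\operatorname{Im}\tau|\ge\eta$.

*The case $z\to\infty$.* Here $\widehat F(\xi)\to0$. Likewise $Q_n(\xi)\to0$ if $G^n(1+\xi)\to\infty$. Otherwise we may assume $G^n(1+\xi)\to\xi_*+\tau$ with $\tau\in\mathbb C$, and then $Q_n(\xi)\to R_\tau(\xi_*)$.

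Put $y:=\xi+\frac12$ and $y':=G^n(1+\xi)-\frac12$. By (3.4) there are integers $m\equiv n\pmod2$ such that
$$n\beta+\frac{i\pi m}2=\operatorname{artanh}\frac{y'}\omega-\operatorname{artanh}\frac y\omega .$$
Dividing by $2\beta$ and using $2\beta\omega\to1$, we obtain
$$\frac n2+\frac{i\pi m}{4\beta}\longrightarrow\tau-1.$$
If $m=0$ infinitely often, the corresponding $n$ are even and $\tau$ is a positive integer. If not, then $|\operatorname{Im}\tau|\ge\eta$. $\Box$

For the converse we introduce a local parameter $\tau$. For large integers $N$ put
$$z_N(\tau):=\exp\frac{2\pi i}{N-\tau}\qquad\text{near }1,\tag{3.6}$$
$$z_N(\tau):=\frac1{4\sinh^2\beta},\quad \beta=\frac{i\pi}{4(\tau-N-\frac12)}\qquad\text{near }\infty.\tag{3.7}$$
In both cases $H(z_N(\tau))=|\operatorname{Im}\tau|$. Let $I$ be the set of integer pairs $(m,k)$ with $m\ge1$, or with $m=0$ and $k\ge1$.

**Lemma 3.3.** *Fix $(m,k)\in I$. At the parameters (3.6) the blocks $P_{mN+k}$ converge to $R_{m\tau+k}$ as $N\to\infty$. The same holds at the parameters (3.7) for the blocks $Q_{m(2N+1)+2k-2}$. In both cases there are representing matrices, holomorphic in $\tau$, which converge locally uniformly.*

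**Proof.** In the first case, with $a=mN+k$, we have $s^a=\exp(-(m\tau+k)\log z)$. Hence $s^a\to1$ and $x_a\to m\tau+k$, and we apply (3.2).

In the second case, with $n=m(2N+1)+2k-2$,
$$t_n:=\tanh\big(n\beta+\tfrac{i\pi n}2\big)=\tanh\big(2\beta(m\tau+k-1)\big).$$
By (3.4), in the coordinate $y=w-\frac12$ the map $G^n$ is
$$y\mapsto\frac{y+\omega t_n}{1+yt_n/\omega}.$$
Since $\omega t_n\to m\tau+k-1$ and $t_n/\omega\to0$, the claim follows from (3.3). $\Box$

### 3.3 The sharp constants

**Theorem 3.4.** *We have*
$$\limsup_{\mathcal Z\ni z\to\infty}\operatorname{Re}\sqrt z=\frac4\pi$$
*and*
$$\limsup_{\mathcal Z\ni z\to1}\operatorname{Re}\frac1{\log z}=\frac1\pi,\qquad \liminf_{\mathcal Z\ni z\to1}\operatorname{Re}\frac1{\log z}=-\frac1\pi .$$

**Proof.** By Proposition 3.2, the upper limit of $H$ along $\mathcal Z$ is at most $2$ at both points.

For the opposite bound, consider the lower right entry $C_l(\tau)$ of the matrix $\left(\begin{smallmatrix}0&1\\1&\tau\end{smallmatrix}\right)^l$, which represents $R_\tau^l$. From $C_{l+1}=\tau C_l+C_{l-1}$ we get
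$$C_l(2i\cos\varphi)=i^l\,\frac{\sin(l+1)\varphi}{\sin\varphi}.$$
So $C_l$ vanishes at $\tau_\pm=\pm2i\cos\frac\pi{l+1}$.

Let $A_N$ be the block given by Lemma 3.3 for $(m,k)=(1,0)$. By Hurwitz's theorem, for each sign there are $\tau_N\to\tau_\pm$ at which the lower right entry of $A_N^l$ vanishes. Then $A_N^l(0)=\infty$, so $z_N(\tau_N)\in\mathcal Z$ by (3.1).

The heights of these zeros tend to $2\cos\frac\pi{l+1}$, and $l$ is arbitrary. Near $1$ both signs occur, because $2\pi\operatorname{Re}(1/\log z_N(\tau))=-\operatorname{Im}\tau$. At infinity we use (3.5). $\Box$

**Remark 3.5.** Since $\frac1{z-1}=\frac1{\log z}-\frac12+o(1)$, the theorem gives
$$\limsup_{\mathcal Z\ni z\to1}\frac{\operatorname{Re}z-1}{|z-1|^2}=\frac1\pi-\frac12<0.\tag{3.8}$$
So the outer envelope of the zeros at $1$ has radius of curvature $\pi/(\pi-2)$.

### 3.4 Interior points and area

**Theorem 3.6.** *The set $\overline{\mathcal Z}$ has interior points arbitrarily close to $1$ and to $\infty$. Moreover*
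$$\operatorname{area}\big(\overline{\mathcal Z}\cap\{|z|<R\}\big)\asymp R^{3/2}\qquad(R\to\infty),$$
$$\operatorname{area}\big(\overline{\mathcal Z}\cap\{|z-1|<r\}\big)\asymp r^3\qquad(r\to0).$$

The proof uses a covering condition that is stable under perturbation, of the kind used for blenders [BD].

**Proof.** The upper bounds follow from Theorem 3.4. For the rest, put $\tau_0:=2i\cos\frac{2\pi}5$, so that $0<|\tau_0|<1$. We shall find $\delta'\in(0,\frac12)$ such that, for both (3.6) and (3.7),
$$z_N(\tau)\in\overline{\mathcal Z}\qquad\text{whenever }|\tau-\tau_0|<\delta'\text{ and }N\text{ is large}.\tag{3.9}$$

*1. The limiting semigroup is dense.* Let $\Sigma$ be the semigroup generated by the maps $R_{m\tau_0+k}$, $(m,k)\in I$. The map $R_{\tau_0}$ has order $5$, so its inverse belongs to $\Sigma$. Since
$$R_{\tau_0}^{-1}R_{\tau}(\xi)=\xi+\tau-\tau_0,$$
$\Sigma$ contains the translations by all integers, by $\tau_0$ and by $1-\tau_0$. It therefore contains the translations by $\mathbb Z+\tau_0\mathbb Z$ and the inversion $\xi\mapsto1/\xi$, and it equals the group that they generate.

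Shimizu's lemma [Sh] says that if a discrete group contains $\xi\mapsto\xi+b$ with $b\neq0$, and a matrix of determinant one with lower left entry $c\ne0$, then $|bc|\ge1$. Taking $b=\tau_0$ and the inversion, we see that $\Sigma$ is not discrete.

The real Lie algebra of $\overline\Sigma$ is thus nonzero. It is invariant under a lattice of translations. The adjoint action of a translation is polynomial in its real and imaginary parts, so the algebra is invariant under all translations. It is also invariant under the inversion, and hence under $PSL(2,\mathbb C)$. As $\mathfrak{sl}(2,\mathbb C)$ is simple over $\mathbb R$, the group $\Sigma$ is dense in $PSL(2,\mathbb C)$.

*2. A stable covering.* Write $\Delta_\rho:=\{|\xi|<\rho\}$. Choose finitely many points $c_i\in\overline{\Delta}_1$ such that the discs $c_i+\Delta_{1/2}$ cover $\overline{\Delta}_1$. The maps $g_i(\xi)=c_i+\xi/2$ satisfy
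$$g_i(\overline\Delta_3)\subset\Delta_3,\qquad |g_i'|<\tfrac23\ \text{ on }\overline\Delta_3,\qquad \overline\Delta_1\subset\bigcup_ig_i(\Delta_1).\tag{3.10}$$
These conditions are open, so we may replace the $g_i$ by elements of $\Sigma$.

Write each of these elements as a fixed product of generators, and replace the generators by the blocks of Lemma 3.3. We obtain maps $g_i=\widehat W_i$ at the parameter $z_N(\tau)$, depending holomorphically on $\tau$. There is $\delta>0$ such that they satisfy (3.10) for $|\tau-\tau_0|\le2\delta$ and all large $N$.

*3. A fast target.* For $j\geq1$ let
$$\psi(\tau):=R_\tau^{-5j}(0)=R_\tau^{-(5j-1)}(\infty),$$
so that $\psi(\tau_0)=0$. Near $\tau_0$, a Möbius change of coordinate depending holomorphically on $\tau$ turns $R_\tau$ into multiplication by a number $\mu(\tau)$. It satisfies
$$\mu+\mu^{-1}=-\tau^2-2,\qquad \mu(\tau_0)^5=1.$$
In particular $\mu'(\tau_0)\ne0$. Since $0$ is not a fixed point of $R_{\tau_0}$, differentiation shows that $\psi'(\tau_0)$ is $j$ times a nonzero constant. Fix $j$ such that $|\psi'(\tau_0)|>3/\delta$.

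With $A_N$ as in the preceding proof, the functions $\psi_N:=A_N^{-(5j-1)}(\infty)$ converge to $\psi$ uniformly near $\tau_0$. So there is $\delta'<\min(\delta,\frac12)$ such that, for large $N$,
$$|\psi_N(\tau)|<1,\qquad|\psi_N'(\tau)|>3/\delta\qquad\text{if }|\tau-\tau_0|<\delta'.$$

*4. Proof of (3.9).* Fix a large $N$ and a point $\tau_1$ with $|\tau_1-\tau_0|<\delta'$. Using the covering in (3.10) repeatedly, we find indices $i_1,i_2,\dots$ such that, at $\tau=\tau_1$,
$$\psi_N(\tau_1)\in g_{i_1}\cdots g_{i_l}(\Delta_1)\qquad\text{for all }l.$$
The functions $\phi_l(\tau):=g_{i_1}\cdots g_{i_l}(0)$ are holomorphic and bounded by $3$ for $|\tau-\tau_0|<2\delta$. By contraction, $\phi_l(\tau_1)\to\psi_N(\tau_1)$.

Let $\phi$ be a locally uniform limit of a subsequence. Cauchy's estimate gives $|\phi'(\tau_1)|\le3/\delta$, so $\phi-\psi_N$ has an isolated zero at $\tau_1$. By Hurwitz's theorem the equations $\phi_l(\tau)=\psi_N(\tau)$ have solutions arbitrarily close to $\tau_1$. At any such solution
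$$A_N^{5j-1}g_{i_1}\cdots g_{i_l}(0)=\infty,$$
and so $z_N(\tau)\in\mathcal Z$. This proves (3.9).

*5. The areas.* For large $N$, the point $z_N(\tau)$ is an injective function of $N-\tau$. As $\delta'<\frac12$, the images of the disc $|\tau-\tau_0|<\delta'$ are disjoint open subsets of $\overline{\mathcal Z}$.

For (3.7), the $N$-th image lies at distance $\asymp N^2$ from $0$ and has area $\asymp N^2$. For (3.6), it lies at distance $\asymp N^{-1}$ from $1$ and has area $\asymp N^{-4}$. Summation over $N$ gives the lower bounds. $\Box$

## 4 The line $\operatorname{Re}z=1$

### 4.1 An invariant region

Let $|z|>1$, $\theta:=\arg z\in(0,\pi)$ and $h:=\theta/2$. As in the parabola theorem [LW], we use half-planes tilted by the angle $h$. The real linear functional
$$\lambda(w):=\frac{\operatorname{Re}(we^{-ih})}{\cos h}$$
satisfies
$$\lambda(1)=1,\qquad \lambda(z/w)=\frac{|z|}{|w|^2}\,\lambda(w).\tag{4.1}$$

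For $0\le d<1$ let
$$U:=\{0\}\cup\{u\neq0:\lambda(1/u)\ge1-d\}.$$
This is the closed disc with radius $\rho=1/(2(1-d)\cos h)$ and centre $\rho e^{-ih}$. Let $\Gamma$ be the compact set consisting of $1/(1-s)$ and all points
$$1+s+\dots+s^a+s^{a-1}u,\qquad a\ge1,\quad u\in U\cup(1-U).$$

**Proposition 4.1.** *Suppose that*
$$\lambda(w)+d\,|s|\,|w|^2>0\qquad\text{for all }w\in\Gamma.\tag{4.2}$$
*Then every vertex $w$ of $\mathcal T(z)$ is finite and nonzero, and satisfies $\lambda(G(w))>0$. Moreover $z\notin\overline{\mathcal Z}$.*

**Proof.** Call $w\in\mathbb C\setminus\{0\}$ *good* if $\lambda(z/w)\ge-d$. By (4.1), all points of $\Gamma$ are good, and so are all points with $\lambda(w)>0$. We prove by induction on the depth that every vertex $w$ is good and has $1/w\in U\cup(1-U)$. This holds for the root.

If $w$ is good, then $\lambda(G(w))\ge1-d>0$. So $G(w)$ is good and $1/G(w)\in U$. By (2.1), $1/F(w)\in1-U$.

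Next, for some $a\geq1$ the vertex $F(w)$ equals either $F^a(1)=1+\dots+s^a$ or
$$F^a(G(w'))=1+\dots+s^a+s^{a-1}/w',$$
where $w'$ is an earlier vertex. In both cases $F(w)\in\Gamma$, so $F(w)$ is good. This completes the induction, and $z\notin\mathcal Z$ by Lemma 2.2.

Since $|s|<1$, the set $\Gamma$ depends continuously on $z$ in the Hausdorff metric. So (4.2) holds in a neighbourhood of $z$, with the same $d$. $\Box$

### 4.2 Estimates along a spiral

The geometric sums in $\Gamma$ wind around $1/(1-s)$ and can come back close to the origin. This difficulty also occurs in [Al]. We show that on the line $\operatorname{Re}z=1$ they contract enough during the first turn.

**Proposition 4.2.** *Let $z=1+i\tan\theta$ with $0<\theta<\pi/2$. Then (4.2) holds with $d=0$ if $\theta\ge\pi/4$, and with $d=\frac13$ if $\theta<\pi/4$.*

**Proof.** Put
$$c:=\cos\theta=|s|,\qquad S:=\sin h,\qquad T:=\cot h,\qquad v:=(1+e^{-i\theta})\,w .$$
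Then (4.2) reads
$$2\operatorname{Re}v+dc|v|^2>0.\tag{4.3}$$
The point $w=1/(1-s)$ corresponds to $v=1-iT$, which satisfies (4.3). The other points of $\Gamma$ correspond to
$$v=1-iT+c^{a-1}\Big(e^{-ia\theta}V+\frac\zeta{1-d}\Big),\qquad a\geq1,\quad|\zeta|\le1,\tag{4.4}$$
where $V$ is one of
$$V_1=c^2(1+iT)+\frac1{1-d},\qquad V_2=c^2(1+iT)+1+e^{i\theta}-\frac1{1-d}.$$
Since $1+iT=ie^{-ih}/S$, we have
$$D_a:=\operatorname{Re}\big(e^{-ia\theta}(1+iT)\big)=\frac{\sin(2a+1)h}S=1+2\sum_{j=1}^a\cos j\theta .$$

**The case $\theta\ge\pi/4$.** Here $d=0$ and $c^2\le\frac12$. We show that $\operatorname{Re}v>0$.

For $a=1$ we have $\operatorname{Re}v\ge c^2D_1+c>0$.

For $a=2$ we have $\operatorname{Re}v\ge1-2c+c^3(4c^2+2c+1)$. This is positive for $c\le\frac12$. For $c>\frac12$ it exceeds $1-2c+\frac32c^2>0$.

For $a\ge3$ we use the bound
$$\operatorname{Re}v\ge p_a:=1+c^{a+1}D_a-2c^{a-1}.$$

- Let $a=3$. Since $D_3=1-(1-2c^2)(4c+2)$,
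$$p_3=(1-2c^2)+c^4-c^4(1-2c^2)(4c+2).$$
If $c\le\frac23$, then $c^4(4c+2)<1$. If $c>\frac23$, then $(1-2c^2)(4c+2)<\frac59$. In both cases $p_3>0$.
- Let $a=4$. If $c\le\frac23$, then $c^2|D_4|\le c^2/S<1.1$, so $p_4>1-\frac8{27}\cdot3.1>0$. If $c>\frac23$, then $D_4\ge D_3-2>-\frac{14}9$, so $p_4>1-2^{-3/2}\cdot\frac{25}9>0$.
- Let $a\ge5$. Since $c^2|D_a|\le c^2/S<\frac43$, we get $p_a>1-\frac14\cdot\frac{10}3>0$.

**The case $\theta<\pi/4$.** Here $d=\frac13$, $c>0.7$ and $S<0.383$. Condition (4.3) becomes $|v+3/c|>3/c$. We first check that both values of $V$ satisfy
$$V=i|V|e^{-i\gamma}\ \text{ with }0<\gamma\le3h,\qquad |V|\le\frac1S,\qquad \operatorname{Re}(e^{-i\theta}V)>\frac12.\tag{4.5}$$

The points
$$V_1=c^2+\tfrac32+ic^2T,\qquad V_2=c^2+c-\tfrac12+i(c^2+1-c)T$$
lie in the first quadrant, and $V_2$ has the larger argument. The first assertion in (4.5) therefore follows from
$$\operatorname{Re}(V_1e^{3ih})=-\big(2c^2-3c+\tfrac32\big)\cos h<0.$$
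The second follows from
$$1-S^2|V_1|^2=(1-c)\big(c+c^3-\tfrac12c^2-\tfrac18\big)\geq0,$$
$$1-S^2|V_2|^2=(1-c)\big(\tfrac38+\tfrac32c+\tfrac12c^2-c^3\big)\geq0.$$
For the third, the two real parts are $c^2(1+2c)+\frac32c$ and $c^2(1+2c)+1-\frac12c$.

Put $\Phi:=a\theta+\gamma+3h$. If $a=1$ or $\Phi\le\pi/2$, then
$$\operatorname{Re}(e^{-ia\theta}V)=|V|\sin(a\theta+\gamma)\ge|V|\sin(\theta+\gamma)>\tfrac12.$$
Hence $\operatorname{Re}v>1-c^{a-1}\ge0$, and (4.3) holds.

Now let $a\ge2$ and $\Phi>\pi/2$. Multiplying $v+3/c$ by $ie^{-3ih}$ and taking the real part, we obtain from (4.4)
$$\Big|v+\frac3c\Big|\ge\frac cS+\frac3c\sin3h-c^{a-1}\Big(\frac32+|V|\cos\Phi\Big).$$
As $1-\sin3h=(1+S)(1-2S)^2$, it suffices to prove
$$c^{a-2}\Big(\frac32S+S|V|\cos\Phi\Big)<M:=1-\frac{3S(1+S)(1-2S)^2}{c^2}.\tag{4.6}$$
From $c=1-2S^2$ we get $(1+S)(1-2S)\le c^2$, and so
$$M\ge1-3S+6S^2>\tfrac32S.$$
This proves (4.6) when $\cos\Phi\le0$.

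If $\cos\Phi>0$, then $x:=2\pi-\Phi<\pi/2$. Since $c\le e^{-\theta^2/2}$ and $(a-2)\theta\ge\Phi-10h$,
$$c^{a-2}\le e^{-h(2\pi-10h)}e^{hx}.$$
Put $L:=1+\frac32S<1.6$. For $0\le x\le\pi/2$, the inequality $\cos x\le1-4x^2/\pi^2$ gives
$$e^{hx}\big(\tfrac32S+\cos x\big)\le L\exp\Big(hx-\frac{4x^2}{\pi^2L}\Big)\le L\exp\frac{\pi^2Lh^2}{16}\le Le^{h^2}.$$
The resulting bound is immediate for $x<0$. So the left side of (4.6) is at most $Le^{-E}$, where $E:=h(2\pi-11h)$. It remains to show that $Me^E>L$.

- Let $S\le\frac15$. The function $t(2\pi-11t)$ increases on $[0,h]$, so $E\ge S(2\pi-11S)\ge4S$. Hence $e^E\ge1+E+\frac12E^2\ge1+\frac{11}2S$, and
$$Me^E-L\ge S\big(1-\tfrac{21}2S+33S^2\big)>0.$$
- Let $S\ge\frac15$. Then $\frac15\le h\le\frac\pi8$. Concavity gives $E>0.77$, so $e^E>\frac{15}7$. Furthermore
$$6c^2-7(1+S)(1-2S)=(1-2S)(5S-1)+24S^4>0,$$
so that $M\ge1-\frac{18}7S(1-2S)$. Hence
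$$Me^E-L>\tfrac1{98}\big(112-687S+1080S^2\big)>0.$$

In both cases the last quadratic is positive because its discriminant is negative. $\Box$

## 5 Global consequences

### 5.1 A parabola containing all zeros

**Theorem 5.1.**

1. *The set $\overline{\mathcal Z}$ meets the half-plane $\operatorname{Re}z\ge1$ only at $z=1$.*
2. *There is $\varepsilon>0$ such that*
$$\operatorname{Re}z<1-\varepsilon(\operatorname{Im}z)^2\qquad\text{for all }z\in\mathcal Z.$$
3. *Every such $\varepsilon$ is at most $\pi^2/64$.*

**Proof.**

1. Regard the vertices of the tree as rational functions of $z$. We show by induction that none has a zero or a pole in $\Pi:=\{\operatorname{Re}z\ge1\}$. Assume this for $w$. Then $g:=G(w)=1+z/w$ has no pole in $\Pi$.

   For real $z\ge1$ all vertices are at least $1$, so $1\le g\le1+z$ there. Hence $g(z)\sim Cz^k$ at infinity, with $C>0$ and $k\in\{0,1\}$. In particular $g$ avoids $(-\infty,0]$ on large semicircles in $\Pi$.

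   By Propositions 4.1 and 4.2, $\lambda(g)>0$ on the upper half of the line $\operatorname{Re}z=1$. So $g$ avoids $(-\infty,0]$ there as well. The same holds on the lower half by complex conjugation, and at $z=1$.

   By the argument principle, $g$ has no zero in $\Pi$. Then $F(w)=gw/z$ has no zero or pole in $\Pi$ either. Thus $\mathcal Z\cap\Pi=\emptyset$. By the last assertion of Proposition 4.1, no point of the line other than $1$ belongs to $\overline{\mathcal Z}$.

2. By (3.8), the zeros sufficiently close to $1$ satisfy $1-\operatorname{Re}z>\frac16|z-1|^2$.

   For a zero of large modulus write $\sqrt z=a+ib$. By Theorem 3.4 we have $0\le a\le2$, so $|b|$ is large and
$$1-\operatorname{Re}z\ge b^2-3>\tfrac12b^2\ge\tfrac1{32}(\operatorname{Im}z)^2.$$

   The remaining zeros lie in a compact subset of $\overline{\mathcal Z}\setminus\{1\}$. On this set $1-\operatorname{Re}z$ has a positive lower bound, by part 1.

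3. By Theorem 3.4 there are zeros tending to infinity with $a\to4/\pi$. Along them,
$$\frac{1-\operatorname{Re}z}{(\operatorname{Im}z)^2}=\frac{1-a^2+b^2}{4a^2b^2}\longrightarrow\frac{\pi^2}{64}.\qquad\Box$$

**Remark 5.2.** The constant $\varepsilon$ comes from compactness. We do not determine its best value, which may be governed by zeros at a finite distance from $1$.

### 5.2 Factors

**Corollary 5.3.** *Let $n$ be odd, and let $f\in\mathbb Z[z]$ be a divisor of $B_n$ of degree $k\ge1$ with positive leading coefficient. Then $f(2)>2^{k/2}$. In particular, if $n=mp$ with $p$ prime, then $B_n$ has an irreducible factor of degree at least $\deg B_n-2\log_2m$.*

**Proof.** Every root $\alpha$ of $f$ has $\operatorname{Re}\alpha<1$. So $f(1)$ and $f(2)$ are positive integers, and
$$|2-\alpha|^2>1+|1-\alpha|^2\ge2|1-\alpha|.$$
Multiplying over the roots gives $f(2)^2>2^kf(1)\ge2^k$.

Since $B_n(0)=1$, the polynomial $B_n$ is a product of nonconstant irreducible factors with positive leading coefficients. As $B_n(2)=mp$, the value at $2$ of one of them is divisible by $p$. Its cofactor has value at most $m$ at $2$, and hence degree at most $2\log_2m$. $\Box$

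For $m=1$ this is the irreducibility theorem of [Al], which is also obtained by evaluating the factors at $2$.

## References

[Al] D. Altizio, *Zeros of Stern polynomials in the complex plane*, arXiv:2511.03847 (2025).

[BD] C. Bonatti, L. J. Díaz, *Persistent nonhyperbolic transitive diffeomorphisms*, Ann. of Math. **143** (1996), 357–396.

[DIK] M. Degli Esposti, S. Isola, A. Knauf, *Generalized Farey trees, transfer operators and phase transitions*, arXiv:math-ph/0606020 (2006).

[DKT] K. Dilcher, M. Kidwai, H. Tomkins, *Zeros and irreducibility of Stern polynomials*, Publ. Math. Debrecen **90** (2017), 407–433.

[Ga] M. Gawron, *A note on the arithmetic properties of Stern polynomials*, arXiv:1401.3553 (2014).

[It] K. Ito, *Linear slices close to a Maskit slice*, arXiv:1303.7324 (2013).

[Jø] T. Jørgensen, *On cyclic groups of Möbius transformations*, Math. Scand. **33** (1973), 250–260.

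[KMP] S. Klavžar, U. Milutinović, C. Petr, *Stern polynomials*, Adv. in Appl. Math. **39** (2007), 86–95.

[LW] L. Lorentzen, H. Waadeland, *Continued Fractions, Vol. 1: Convergence Theory*, 2nd ed., Atlantis Press, 2008.

[Sh] H. Shimizu, *On discontinuous groups operating on the product of the upper half planes*, Ann. of Math. **77** (1963), 33–71.
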